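\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand\e{\varepsilon}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\var{\mathrm{Var}}
\newcommand\cov{\mathrm{Cov}}
\newcommand\KL{\mathrm{KL}}
\newcommand\tr{\mathrm{tr}\,}
\newcommand\dev{\mathrm{dev}}
\newcommand\cR{\mathcal{R}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\T{\mathcal{T}}
\newcommand\hz{\mathsf{h}}
\newcommand\mi{\mathsf{m}}

\title{The exact asymptotic minimax risk\\ in high-dimensional changepoint detection}
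\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a $p\times n$ matrix with independent Gaussian entries, and the problem of testing whether $s$ of its rows change in mean, by a normalized amount of at least $\rho$, at a common unknown column. Xiang and Gao found the boundary beyond which the minimax testing risk tends to zero, when $s$ and $\log\log n$ are polynomial in $p$. We determine the risk itself, up to a factor $1+o(1)$ as $n\to\infty$, uniformly over all $p$, $s$ and $\rho$, for both one-sided and two-sided changes. It is equivalent to the risk of the problem with known location in which the Type I error is charged $N^*$ times, and we give a formula for this effective number of locations $N^*$. The error is relative, so the result is exact both inside the critical window and where the risk is exponentially small. It takes a closed form when $\rho^2/\log(2p)\to\infty$, and it contains the known detection boundary as a corollary.
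\end{abstract}

\section{Introduction}

Many data sets consist of a large number of parallel sequences, only a few of which react to a common event. Copy number profiles of a group of patients and the voxel time series of a brain scan are standard examples. The simplest model for such data is $X=\theta+E\in\R^{p\times n}$, where $E$ has independent standard Gaussian entries, with the hypotheses
\begin{align*}
&H_0:\ \text{every row of $\theta$ is constant},\\
&H_1:\ \text{at least $s$ rows of $\theta$ jump at a common column, each with strength at least $\rho$}.
\end{align*}
The difficulty of the problem is measured by the minimax risk $\cR$, the least possible sum of the worst-case Type I and Type II errors. \cite{XG} studied it under the calibration
\begin{equation}\label{cal}
\log\log\log n\sim a\log p,\qquad s\sim p^{1-\beta},\qquad a>0,\quad \beta\in(0,1).
\end{equation}
With $d=1$ for changes of known direction and $d=2$ otherwise, their detection boundary is
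\begin{equation}\label{boundary}
\rho^*(a,\beta)^2=\begin{cases}
p^{(a-1+2\beta)/d}&a\le 1-2\beta\\
(a-1+2\beta)\log p&1-2\beta<a\le 1-4\beta/3\\
2(\sqrt{1-a}-\sqrt{1-a-\beta})^2\log p&1-4\beta/3<a\le 1-\beta\\
p^{a-1+\beta}&a>1-\beta.
\end{cases}
\end{equation}
Their main theorem states that at $\rho=\rho^*(a,\beta_1)$, one has $\cR\to0$ if $\beta<\beta_1$ and $\cR\not\to0$ if $\beta>\beta_1$.

A detection boundary does not say how large the risk is, and \eqref{cal} requires $n$ to be doubly exponential in a power of $p$. Our main result gives the risk, with no calibration. Let $r(N)$ be the least value of $N\times(\text{Type I error})+(\text{Type II error})$ when the changepoint location is known. We show that
\[
\cR=(1+o(1))\,r(N^*)\qquad\text{as $n\to\infty$, uniformly in $p$, $s$ and $\rho$},
\]
with $N^*$ given in \eqref{Nstar}. Whenever $s\rho^2=o(n)$, which includes the whole setting of \cite{XG}, the result reads
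\begin{equation}\label{gammaform}
\cR\sim\frac{1-\lambda}{\Gamma(1-\lambda)}\;r\Big(q\log\frac nq\Big).
\end{equation}
Here $\lambda$ and $q$ are two characteristics of the problem with known location, defined in \eqref{lamq}. Thus the effective number of locations exceeds the size $\log n$ of a geometric grid by a factor that depends on the signal, and the remaining cost of not knowing the location is a value of the Gamma function.

\subsection{Related literature in changepoint detection}

For $p=1$, \cite{VFLR} showed that the detection threshold is $\sqrt{2\log\log n}$. In high dimensions, with the jump measured in Euclidean norm, \cite{EH} obtained detection boundaries under growth conditions on $n$. \cite{LGS} found the minimax separation rate for all $(p,n,s)$, with the sharp constant in a dense regime and the constant up to a factor $\sqrt2$ in a sparse one. The one-sided formula \eqref{boundary} first appeared in \cite{CW}, for aligned signals on unknown intervals. All of these results locate the signal strength at which the risk becomes small. We are not aware of an earlier asymptotic equivalent for the minimax risk above that strength, even for $p=1$.

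\subsubsection{Organization of the paper}
Section \ref{sec:main} states the results. Section \ref{sec:conn} relates them to earlier work and recovers \eqref{boundary}. Section \ref{sec:over} describes the optimal tests and the least favorable prior. The proofs are in Appendix \ref{app:proofs}, and the lemmas they use are in Appendix \ref{app:lemmas}.

\subsubsection{Notation}
We write $[p]=\{1,\dots,p\}$, and $\vee,\wedge$ for maximum and minimum. The letters $c,C$ stand for positive constants that may change between occurrences; in Appendix \ref{app:lemmas} they are universal. The relation $x\asymp y$ means $cy\le x\le Cy$. For sequences, $x\sim y$ means $x/y\to1$; for a random variable, $\sim$ gives its law. The standard normal density, distribution function and tail are $\phi,\Phi,\bar\Phi$, and $Z$ is a standard Gaussian variable or vector. Finally, $\E[V;A]=\E[V\mathbf 1_A]$.

\section{Main results}\label{sec:main}

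Let $\Theta_0$ be the set of $p\times n$ matrices with constant rows. We say that $\theta$ has a changepoint at $t\in[n-1]$ with jump $\mu\in\R^p$ if each row is constant on $\{1,\dots,t\}$ and on $\{t+1,\dots,n\}$, and $\mu_j=\sqrt{t(n-t)/n}\,(\theta_{j1}-\theta_{jn})$. For an alternative $\Theta_1$, the minimax risk is
\[
\cR=\inf_\psi\Big[\sup_{\theta\in\Theta_0}\E_\theta\psi(X)+\sup_{\theta\in\Theta_1}\E_\theta\{1-\psi(X)\}\Big],
\]
where $\psi$ ranges over all tests.

\subsection{One-sided changepoint}

For $s\in[p]$ and $\rho>0$, let $\Theta_1$ consist of the matrices with a changepoint whose jump has $\mu_j\ge\rho$ for at least $s$ indices and $\mu_j=0$ for the others.\footnote{The definition printed in \cite{XG} has $|S|\le s$ for the set $S$ of changing rows. Read literally this would include the null hypothesis, and the proofs there treat $s$ as a lower bound. Our results and proofs are the same if exactly $s$ rows are required to change.} Let $\cM$ be the set of vectors with exactly $s$ nonzero entries, all equal to $\rho$. The likelihood ratio of the uniform prior on $\cM$ is
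\begin{equation}\label{L}
L(y)=\frac1{|\cM|}\sum_{\mu\in\cM}e^{\langle\mu,y\rangle-s\rho^2/2}=\binom ps^{-1}\sum_{|S|=s}\ \prod_{j\in S}\ell(y_j),\qquad y\in\R^p,
\end{equation}
where $\ell(v)=e^{\rho v-\rho^2/2}$. The weighted risk at a known location is
\[
r(N)=\E\min\{L(Z),N\}.
\]
Put $b=1+\rho^2$ and $N_0=b\log(1+n/b)$, and define
\begin{equation}\label{lamq}
\lambda=\frac{N_0\,\P(L(Z)>N_0)}{r(N_0)},\qquad q=b\vee\E\big[\|\nabla\log L(Z)\|^2\,\big|\,L(Z)>N_0\big].
\end{equation}
Thus $\lambda$ is the share of $r(N_0)$ due to false alarms. Apart from the floor $b$, the number $q$ is the mean squared length of the posterior mean of the jump at a false alarm. One has $0<\lambda\le1/2+o(1)$ by Lemma \ref{lem:reg}, and $q\le1+s\rho^2$.

Let $B$ be a two-sided standard Brownian motion and $B_\lambda(v)=\sqrt2B(v)-(1-\lambda)|v|$. For $\delta>0$ put
\[
S_\lambda(\delta)=\sum_{i\in\mathbb Z}e^{B_\lambda(i\delta)},\qquad \kappa_\lambda(\delta)=\big(\E S_\lambda(\delta)^{-\lambda}\big)^{1/\lambda}\in(0,1).
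\]
The effective number of locations is
\begin{equation}\label{Nstar}
N^*=\sum_{t=1}^{n-1}\kappa_\lambda(\delta_t),\qquad \delta_t=\frac{qn}{2t(n-t)}.
\end{equation}

\begin{thm}\label{main1}
In the one-sided problem,
\[
\lim_{n\to\infty}\ \sup_{p\ge1,\ s\in[p],\ \rho>0}\ \Big|\frac{\cR}{r(N^*)}-1\Big|=0.
\]
Along any sequence with $n\to\infty$ and $q=o(n)$, the risk is given by \eqref{gammaform}.
\end{thm}

\subsection{Two-sided changepoint}

In the two-sided problem the condition $\mu_j\ge\rho$ becomes $|\mu_j|\ge\rho$. Now let $\cM$ be the set of vectors with exactly $s$ nonzero entries, each equal to $\pm\rho$. Then \eqref{L} holds with $\ell(v)=e^{-\rho^2/2}\cosh(\rho v)$, and we define $r,\lambda,q,N^*$ from this $L$.

\begin{thm}\label{main2}
With these definitions, both conclusions of Theorem \ref{main1} hold in the two-sided problem.
\end{thm}

\begin{remark}\rm
The theorems concern the minimax risk, and the tests that attain it depend on $s$ and $\rho$. When $\cR\to1$, we do not determine the rate at which $1-\cR$ vanishes.
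\end{remark}

\subsection{Explicit forms of the risk}

Both corollaries below apply to either problem. The first covers the last case of \eqref{boundary}, and also fixed $p$ with $\rho\to\infty$ and $\rho^2=o(n)$.

\begin{cor}\label{cor:closed}
Suppose that $\rho^2/\log(2p)\to\infty$ and $\cE\coloneqq s\rho^2=o(n)$. With $\Lambda=\log\{|\cM|\,\cE\log(n/\cE)\}$,
\[
\cR\sim\frac{\Phi\big(\Lambda/\sqrt{\cE}-\sqrt{\cE}/2\big)}{\Gamma\big(\min\{1,\ 1/2+\Lambda/\cE\}\big)}.
\]
\end{cor}

In this setting, $\cR\to\bar\Phi(v)$ if $\sqrt s\rho=\sqrt{2\log(|\cM|\log n)}+v$ with $v$ fixed. As the signal grows beyond this window, the denominator increases from $1$ to $\sqrt\pi$.

For arbitrary parameters, one-dimensional integrals give the risk up to a factor polynomial in $s$ and $\rho$.

\begin{cor}\label{cor:exp}
For large $n$, uniformly in $p$, $s$ and $\rho$,
\begin{align*}
\log\cR=\inf_{0\le\vartheta\le1,\ z>0}\Big\{&(1-\vartheta)\log\log n+p\log\E(1+z\ell(Z))^\vartheta\\
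&-\vartheta s\log z-\vartheta\log\binom ps\Big\}+O\big(\log(2+s+s\rho^2)\big).
\end{align*}
\end{cor}

\section{Connections to related works}\label{sec:conn}

\subsection{Related literature in sparse signal detection}

With a known location, the problem is that of detecting a sparse normal mean \citep{IS,DJ}. \cite{MS} studied the size of its minimax risk, and found the leading order of the logarithm of the risk in several parts of the detectable region. \cite{LMV} did the same for the error probabilities in the mixture formulation. For sparse submatrices, \cite{GM} obtained the leading order of the logarithm of the risk above the boundary, and the order of its distance from one below it. Truncated likelihood ratios are the basis of the lower bounds of \cite{IS}, \cite{MS} and \cite{GM}, and also of ours. To reach the constant factor, we find the limit law of the truncated ratio under a tilted measure.

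\subsection{Connection to the Xiang--Gao boundary}

For fixed $\omega$ and with $d$ as in \eqref{boundary}, define
\[
\alpha=\begin{cases}
1-2\beta+d\omega&\rho^2=p^\omega,\ \omega\le0\\
1-2\beta+2\omega&\rho^2=2\omega\log p,\ 0<\omega\le\beta/3\\
1-(\beta+\omega)^2/(4\omega)&\rho^2=2\omega\log p,\ \beta/3<\omega\le\beta\\
1-\beta&\rho^2=2\omega\log p,\ \omega>\beta\\
1-\beta+\omega&\rho^2=p^\omega,\ \omega>0.
\end{cases}
\]

\begin{cor}\label{cor:XG}
Assume \eqref{cal}. If $\alpha<a$, then $\cR\to1$. If $\alpha>a$, then $\cR=\exp(-p^{\alpha+o(1)})$. At $\rho=\rho^*(a,\beta_1)$, the first case occurs when $\beta>\beta_1$ and the second when $\beta<\beta_1$.
\end{cor}

This contains Theorems 2.1 and 2.2 of \cite{XG}, with a stronger conclusion on each side of the boundary.

\subsection{Connection to tail approximations for scan statistics}

The function $\kappa_\lambda$ is analogous to the constant of \cite{Pickands} for maxima of Gaussian processes. We extract it by the change of measure of \cite{SY}, which they attribute to Pollak and Yakir; see \cite{Chan} for tail approximations for average likelihood ratios. Those works approximate the null distribution of a given statistic. Here both errors must be matched by a lower bound over all tests. Moreover, $\log L$ is in general neither Gaussian nor a sum of independent terms, and its local behavior has to be found uniformly in the dimension.

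\section{Overview of calculations}\label{sec:over}

The two problems are treated together. Let $Y_t\in\R^p$ be the vector of contrasts
\[
Y_{jt}=\sqrt{\frac{t(n-t)}n}\Big(\frac1t\sum_{i\le t}X_{ji}-\frac1{n-t}\sum_{i>t}X_{ji}\Big),\qquad\text{and put}\quad u_t=\frac12\log\frac t{n-t}.
\]
Under $H_0$, $\cov(Y_t,Y_{t'})=e^{-|u_t-u_{t'}|}I_p$. Following the classical time change of \cite{DE}, we may therefore write $Y_t=U_{u_t}$, where $U$ is the stationary Ornstein--Uhlenbeck process in $\R^p$ with generator $\cL=\sum_j(\partial_j^2-y_j\partial_j)$. Put
\[
\xi=\log L,\quad g=\nabla\xi,\quad H=\nabla^2\xi,\quad Q=\|g\|^2,\quad D=-\cL\xi=\langle y,g\rangle-\tr H,\quad \gamma=1-\lambda.
\]
The function $\xi$ is convex. The process $\xi(U_u)$ has drift $-D$ and infinitesimal variance $2Q$. The main step of the proof shows that, unless the risk is insensitive to constant factors in $N^*$, one has $Q\approx q$ and $D\approx\gamma q$ at the relevant levels of $\xi$. On the time scale $1/q$ the process then behaves like $B_\lambda$, observed near $u_t$ on a grid of mesh $\delta_t$.

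\subsection{Upper bound}

Let $w_t=\kappa_\lambda(\delta_t)/N^*$. If $\lambda$ is bounded away from zero, we take a large constant $M$ and reject when
\begin{equation}\label{test1}
\sum_tw_tL(Y_t)>1\qquad\text{or}\qquad\max_tL(Y_t)>e^MN^*.
\end{equation}
The weights make the Type II error asymptotically the same at every location. If $\lambda\to0$, a scan suffices. Let $\T\subseteq[n-1]$ be a maximal set whose points $u_t$ are at mutual distance at least $1/q$, and reject when
\begin{equation}\label{test2}
\max_{t\in\T}L(Y_t)>N^*/\lambda.
\end{equation}

\subsection{Lower bound}

Draw the location from $(w_t)$ and the jump uniformly from $\cM$. For every $x$, the resulting Bayes risk is at least
\begin{equation}\label{W}
\E_0(W\wedge1),\qquad\text{where}\quad W=\sum_tw_t\min\{L(Y_t),e^x\}.
\end{equation}
Unlike the prior of \cite{XG}, this one uses all locations and a fixed number of changing rows. If $\lambda\to0$, a bound on the variance of $W$ is enough. Otherwise we tilt by one term of $W$. The nearby terms then converge to an exponential functional of $B_\lambda$, and the distant ones vanish.

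\appendix

\section{Proofs}\label{app:proofs}

\noindent\textbf{Organization of the proofs.} Appendix \ref{app:prelim} states the main estimates as Proposition \ref{prop} and deduces a local limit theorem. The lower and upper bounds follow in Appendices \ref{app:LB} and \ref{app:UB}. The proposition is proved in Appendix \ref{app:prop}, and the corollaries in Appendix \ref{app:cor}.

\subsection{Preliminaries}\label{app:prelim}

We write $\P_0$ for the null law, both of the process $U$ and of a single vector $U_u\sim\cN(0,I_p)$. If $\mu$ is uniform on $\cM$ and $Y=\mu+Z$, then $Y$ has law $d\P_1=L\,d\P_0$. The posterior mean and covariance of $\mu$ given $Y=y$ are $g(y)$ and $H(y)$, so $\tr H=s\rho^2-Q$. Let $\pi_j(y)$ be the posterior probability that $\mu_j\ne0$, and let $K=\sum_j\pi_j^2$. Note that $\sum_j\pi_j=s$.

Since $\xi$ is analytic and nonconstant, its law has no atoms. For $x\in\R$ define
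\begin{gather*}
f_x=L\wedge e^x,\qquad \bar F(x)=\P_0(\xi>x),\qquad G(x)=r(e^x)=\E_0f_x=\int_{-\infty}^xe^v\bar F(v)\,dv,\\
\lambda_x=(\log G)'(x)=\frac{e^x\bar F(x)}{G(x)},\qquad q_x=\E_0[Q\mid\xi>x],\qquad \sigma_x(u)=\frac{\cov_0(f_x(U_0),f_x(U_u))}{e^xG(x)}.
\end{gather*}
Let $\nu_x$ have density $f_x/G(x)$ with respect to $\P_0$. For $\mu\in\cM$, let $\nu_x^\mu$ have density $(1\wedge e^{x-\xi})/G(x)$ with respect to $\cN(\mu,I_p)$. Permutations of coordinates, together with sign changes in the two-sided problem, act transitively on $\cM$ and preserve $\xi$. Hence $\nu_x^\mu$ is a probability measure, its average over $\cM$ is $\nu_x$, and invariant functions have the same law under $\nu_x^\mu$ and $\nu_x$. Drawing $Y$ from $\nu^\mu_x$ instead of $\cN(\mu,I_p)$ leaves the posterior of $\mu$ unchanged.

We often use two simple facts. First, $\bar F(x-h)\le e^{h-x}G(x)$ for $h\ge0$. Second, by stationarity,
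\begin{equation}\label{dens}
\text{if $U_0\sim\nu_x$, then every $U_u$ has density at most $e^x/G(x)$ with respect to $\P_0$.}
\end{equation}

Put $x_0=\log N_0$ and $k=q/b\ge1$. Then $\lambda=\lambda_{x_0}$, $q=b\vee q_{x_0}$, and $x_0\ge\log\log(1+n)\to\infty$. To prove the theorems, it suffices to show that every sequence of parameters with $n\to\infty$ has a subsequence along which they hold. We may therefore assume that $\lambda$ converges, and that one of the following cases holds.
\begin{itemize}
\item[] \emph{Case 1:} $\lambda\log(2k)\to0$.
\item[] \emph{Case 2:} $k\to\infty$ and $\lambda\log k\ge c$.
\item[] \emph{Case 3:} $k\le C$ and $\lambda\ge c$.
\end{itemize}
In this appendix, constants may depend on the sequence. Call a sequence of levels $x$ \emph{admissible} if $x_0-O(1)\le x\le x_0+\log k+O(1)$. By Lemma \ref{lem:grid}, $\log N^*+O(1)$ is admissible. Finally, put
\[
\dev=|Q/q-1|+|D/q-\gamma|.
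\]

\begin{prop}\label{prop}
In Cases 2 and 3, $q\to\infty$ and every admissible $x$ satisfies the following.
\begin{enumerate}
\item $\lambda_x=\lambda+o(1)$ and $G(x)\sim G(x_0)e^{\lambda(x-x_0)}$.
\item $\E_0[\dev;|\xi-x|\le R]=o(e^{-x}G(x))$ for every fixed $R$.
\item $q\int_0^\infty\sigma_x=O(1)$, and $q\int_{V_n/q}^\infty\sigma_x\to0$ whenever $V_n\to\infty$.
\end{enumerate}
Part 1 also holds in Case 1.
\end{prop}

For the next lemma, suppose that $\lambda$ has a positive limit, so that Case 2 or 3 holds. In limiting expressions, $\lambda$ and $\gamma$ denote their limits. Fix $M>0$, let $x=\log N^*+M$, and let $W$ be as in \eqref{W}. Put $\cA=\{\max_t\xi(Y_t)\le x\}$ and $d\P^{(t)}=G(x)^{-1}f_x(Y_t)\,d\P_0$.

\begin{lemma}\label{lem:local}
Let $t=t_n$ satisfy $\delta_t\to\delta\in[0,\infty]$, and let $\Xi=\Xi_{\lambda,\delta}$ be as in Lemma \ref{lem:kappa}. There are random variables $W^\circ$ such that, under $\P^{(t)}$,
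\[
(\xi(Y_t)-x,\ W^\circ)\ \text{converges in law to}\ (\zeta,\ e^{M+\zeta}\,\Xi),
\]
where $\zeta$ is independent of $\Xi$ and has density $\gamma\lambda(e^{\lambda h}\wedge e^{-\gamma h})$. Moreover, $W\le W^\circ+o_P(1)$, and $W=W^\circ+o_P(1)$ on $\cA$.
\end{lemma}

\begin{proof}
Let $\zeta_n(v)=\xi(U_{u_t+v/q})-x$. Under $\P^{(t)}$ we have $Y_t\sim\nu_x$. By reversibility, given $Y_t$, the two halves of the path are independent Ornstein--Uhlenbeck processes started at $Y_t$. For fixed $h\ge0$, Part 1 of the proposition gives
\begin{align*}
\nu_x(\xi\le x-h)&=(1-\lambda_{x-h})G(x-h)/G(x)\to\gamma e^{-\lambda h},\\
\nu_x(\xi>x+h)&=\lambda_{x+h}e^{-h}G(x+h)/G(x)\to\lambda e^{-\gamma h}.
\end{align*}
So $\zeta_n(0)$ converges in law to $\zeta$. Also $G(x)\to0$, because $1/G(x)\ge G(x+h)/G(x)\to e^{\lambda h}$ for every $h$.

By It\^o's formula, for $v\ge0$ the process $\zeta_n$ has drift $-D/q$, and its martingale part has quadratic variation rate $2Q/q$. Let $T$ be its exit time from $[-R,R]$. For fixed $V$ and $R$, \eqref{dens} and Part 2 give $\E^{(t)}\int_0^{V\wedge T}\dev\,dv\to0$. Write the martingale part as a time-changed Brownian motion. It follows that, uniformly on $[0,V\wedge T]$, the path $\zeta_n$ is within $o_P(1)$ of $\zeta_n(0)+B_\lambda$, with $B_\lambda$ independent of $Y_t$. In particular, $\limsup_n\P^{(t)}(T\le V)\to0$ as $R\to\infty$. The same holds for $v\le0$. Thus $\zeta_n$ converges in law to $\zeta+B_\lambda$, locally uniformly.

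Now let
\[
W^\circ=\sum_{t':\,q|u_{t'}-u_t|\le V_n}w_{t'}L(Y_{t'})=e^M\sum_{t':\,q|u_{t'}-u_t|\le V_n}\kappa_\lambda(\delta_{t'})e^{\zeta_n(q(u_{t'}-u_t))}.
\]
If $V_n\to\infty$ slowly enough, Part 3 of Lemma \ref{lem:grid} gives the stated joint limit. By Part 2 of that lemma and Part 3 of the proposition, the terms of $W$ with $q|u_{t'}-u_t|>V_n$ have total $\P^{(t)}$-expectation
\[
\sum_{t':\,q|u_{t'}-u_t|>V_n}w_{t'}\big\{G(x)+e^x\sigma_x(|u_{t'}-u_t|)\big\}\le G(x)+Ce^Mq\int_{(V_n-1)/q}^\infty\sigma_x\to0.
\]
The other terms of $W$ add up to at most $W^\circ$, with equality on $\cA$.
\end{proof}

For bounded $\varphi\ge0$, the limit in the lemma satisfies
\begin{equation}\label{limit}
e^{\lambda M}\E\big[\varphi(e^{M+\zeta}\Xi);\zeta\le0\big]=\int_{-\infty}^M\gamma\lambda e^{\lambda h}\,\E\varphi(e^h\Xi)\,dh.
\end{equation}
Since $\E\Xi^{-\lambda}=1$, the same integral over the whole line equals
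\begin{equation}\label{shares}
\gamma\quad\text{for }\varphi(v)=\mathbf 1\{v\le1\},\qquad\qquad \lambda\quad\text{for }\varphi(v)=v^{-1}\mathbf 1\{v>1\}.
\end{equation}
Since $[0,\infty]$ is compact, any bound from Lemma \ref{lem:local} that does not depend on $\delta$ holds uniformly in $t$.

\subsection{Lower bound for Theorems \ref{main1} and \ref{main2}}\label{app:LB}

By Lemma \ref{lem:red}, $\cR\ge\E_0(W\wedge1)$ for any level $x$ and any probability weights.

\subsubsection*{The limit of $\lambda$ is positive}
Take $x=\log N^*+M$. Then $G(x)\sim e^{\lambda M}r(N^*)$, and
\[
\E_0(W\wedge1)=\E_0\big[W(1\wedge W^{-1})\big]=G(x)\sum_tw_t\,\E^{(t)}(1\wedge W^{-1}).
\]
Apply Lemma \ref{lem:local}, \eqref{limit} and \eqref{shares}. Since $\E\Xi^{-1}\le C$,
\[
\liminf\frac{\cR}{r(N^*)}\ge\gamma+\lambda-C\int_M^\infty e^{-\gamma h}\,dh.
\]
The right side tends to $1$ as $M\to\infty$.

\subsubsection*{The limit of $\lambda$ is zero}
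Fix $\eta\in(0,1)$. In Case 2, take $e^x=\eta N^*$. Then $\E_0W=G(x)$. Part 2 of Lemma \ref{lem:grid} and \eqref{case2int} below give
\[
\var_0W\le e^xG(x)\max_t\sum_{t'}w_{t'}\sigma_x(|u_t-u_{t'}|)\le C\eta\,G(x)
\]
for large $n$, with $C$ independent of $\eta$. In Case 1, take $e^x=\eta N_0$ and weights proportional to $1\wedge(\delta_t/k)$. The same bound then follows from Lemma \ref{lem:cov} and from Lemma \ref{lem:grid} with $b$ in place of $q$.

If $G(x)\le1/2$, then $(W-1)_+\le(W-G(x))^2$. If $G(x)>1/2$, we use $(W-1)_+\le|W-G(x)|$. Either way,
\[
\cR\ge G(x)-\E_0(W-1)_+\ge(1-C\sqrt\eta)\,G(x).
\]
In both cases $G(x)\sim r(N^*)$, by Part 1 of Proposition \ref{prop}. Letting $\eta\to0$ completes the lower bound.

\subsection{Upper bound for Theorems \ref{main1} and \ref{main2}}\label{app:UB}

Lemma \ref{lem:red} applies to both tests, so only jumps in $\cM$ need to be considered.

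\subsubsection*{The limit of $\lambda$ is positive}
With $x=\log N^*+M$, the test \eqref{test1} accepts exactly on $\cA\cap\{W\le1\}$. Its Type II error at $t$ is $G(x)\P^{(t)}(\cA,W\le1)$. By Lemma \ref{lem:local}, \eqref{limit} and \eqref{shares}, this is at most $(\gamma+o(1))r(N^*)$, uniformly in $t$. In the same way,
\[
\P_0(\cA,W>1)=G(x)\sum_tw_t\,\E^{(t)}[W^{-1};\cA,W>1]\le(\lambda+o(1))\,r(N^*).
\]

It remains to bound $\P_0(\cA^c)$. By Lemma \ref{lem:grid}, the indices with $\delta_t>1$ contribute at most $CN^*e^{-x}G(x)$, and the other $u_t$ lie in an interval $J$ of length at most $CN^*/q$. Let $\chi$ be a fixed smooth nondecreasing function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, and let $\varphi=\chi(\xi-x)$. Then $\cL\varphi=\chi''Q-\chi'D$. By Part 2 of Proposition \ref{prop}, $\E_0|\cL\varphi|\le Cqe^{-x}G(x)$ for large $n$. Dynkin's formula, stopped when $\xi(U_u)$ first reaches $[x,\infty)$, gives
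\[
\P_0\Big(\sup_{u\in J}\xi(U_u)\ge x\Big)\le\E_0\varphi+|J|\,\E_0|\cL\varphi|\le CN^*e^{-x}G(x).
\]
Here $C$ does not depend on $M$, and $N^*e^{-x}G(x)\sim e^{-\gamma M}r(N^*)$. Hence $\limsup\cR/r(N^*)\le1+Ce^{-\gamma M}$, and we let $M\to\infty$.

\subsubsection*{The limit of $\lambda$ is zero}
Use the test \eqref{test2}, and put $e^x=N^*/\lambda$ and $\bar G=G(x_0)e^{\lambda(x-x_0)}$. Lemma \ref{lem:grid} gives $|\T|\le CN^*$. By Lemma \ref{lem:tan}, the Type I error is at most $CN^*e^{-x}\bar G=C\lambda\bar G$.

Every $u_t$ is within $1/q$ of some $u_{t'}$ with $t'\in\T$. If the jump at $t$ is $\mu$, then $Y_{t'}\sim\cN((1-v)\mu,I_p)$ with $0\le v\le1/q$. By Lemma \ref{lem:tan} again, the Type II error is at most $e^\lambda\bar G$. Using Part 1 of Proposition \ref{prop},
\[
\cR\le(e^\lambda+C\lambda)\lambda^{-\lambda}\,G(x_0)(N^*/N_0)^\lambda\sim r(N^*).
\]

\subsubsection*{Formula \eqref{gammaform}}
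Let $q=o(n)$ and $N'=q\log(n/q)$. Then $N^*\asymp N'$, so $r(N^*)/r(N')\sim(N^*/N')^\lambda$ by Part 1 of Proposition \ref{prop}. If $\lambda\to0$, this ratio and $\gamma/\Gamma(\gamma)$ both tend to one. Otherwise, fix $\eta>0$. There are $O(q)$ indices with $\delta_t>\eta$, and the remaining $\delta_t$ add up to $N'+O(q)$. Letting $\eta\to0$ in Lemma \ref{lem:kappa} gives $(N^*/N')^\lambda\to\gamma/\Gamma(\gamma)$. \qed

\subsection{Proof of Proposition \ref{prop}}\label{app:prop}

By Lemma \ref{lem:reg}, $\lambda_x\le1/2+o(1)$ at admissible levels, and Part 1 holds whenever $x-x_0=O(1)$.

\subsubsection*{Case 1: $\lambda\log(2k)\to0$}
For admissible $x\ge x_0$ we have $0\le\lambda_x\le\lambda\to0$ and $1\le G(x)/G(x_0)\le e^{\lambda(x-x_0)}\to1$. This proves Part 1.

\subsubsection*{Case 2: $k\to\infty$ and $\lambda\log k\ge c$}
Clearly $q\to\infty$. Let $m=k^{1/4}$. Apply \eqref{concD} with window $2m$ and integrate over $\e\ge1/m$. Since $e^{-x_0}G(x_0)\le k^2e^{-x}G(x)$ and $\lambda\sqrt k/k^{1/3}\to\infty$, for large $n$ we get
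\begin{equation}\label{bad}
\E_0\big[1+\dev;\ \dev\ge4/m,\ |\xi-x|\le m\big]\le e^{-x}G(x)\exp(-k^{1/3}).
\end{equation}
Together with $\bar F(x-R)\le e^{R-x}G(x)$, this proves Part 2.

Next, let $\chi(h)$ be $e^{h/4}$ times a smooth cutoff with values in $[0,1]$. Choose the cutoff equal to $1$ on $[1-m,m-1]$, supported in $[-m,m]$, and with first two derivatives bounded by $C$. Let $\varphi=\chi(\xi-x)$. Where $\dev<4/m$ and $|\xi-x|\le m-1$,
\[
\cL\varphi=q\varphi\,\{1/16-\gamma/4+o(1)\}\le-q\varphi/20.
\]
Everywhere, $|\cL\varphi|+q\varphi\le Cq(1+\dev)e^{(\xi-x)/4}\mathbf 1\{|\xi-x|\le m\}$.

Start $U$ from $\nu_x$, and consider the expectation of $(\cL\varphi+q\varphi/20)_+$ at $U_u$. By \eqref{dens} and \eqref{bad}, the set $\{\dev\ge4/m\}$ contributes at most $Cq\exp(m/4-k^{1/3})$. Off this set, the region $\xi-x<1-m$ contributes at most $Cqe^{-m/4}$. By \eqref{dens} and Lemma \ref{lem:tan}, the region $\xi-x>m-1$ has probability at most $e^{-(1-\lambda_x)(m-1)}$, so it contributes at most $Cqe^{-m/5}$. Hence
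\[
\frac{d}{du}\E\varphi(U_u)\le-\frac q{20}\E\varphi(U_u)+Cqe^{-m/5}.
\]
Also $\E\varphi(U_0)\le C$ by \eqref{tails}, and $1\wedge e^{\xi-x}\le\varphi+e^{1-m}+\mathbf 1\{\xi-x>m-1\}$. Therefore
\begin{equation}\label{decay}
\sigma_x(u)+e^{-x}G(x)=\E\big[1\wedge e^{\xi(U_u)-x}\big]\le C\big(e^{-qu/20}+e^{-m/5}\big).
\end{equation}
Use \eqref{decay} for $u\le k^2/q=k/b$, and Lemma \ref{lem:cov} for larger $u$. For large $n$ and all $V\ge0$, this gives
\begin{equation}\label{case2int}
q\int_{V/q}^\infty\sigma_x\le C\big(e^{-V/20}+k^2e^{-m/5}+ke^{-c\sqrt k}\big)
\end{equation}
with universal constants, which proves Part 3.

Finally, let $u\to\infty$ in \eqref{decay} at $x=x_0$. This gives $x_0-\log G(x_0)\ge m/5-C$. By Lemma \ref{lem:reg}, $\lambda_v$ varies by $O(m^{-1}\log k)$ over $v\in[x_0,x_0+2\log k]$. Since $(\log k)^2/m\to0$, Part 1 follows.

\subsubsection*{Case 3: $k\le C$ and $\lambda\ge c$}
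Here $x=x_0+O(1)$, so Part 1 holds, and Part 3 follows from Lemma \ref{lem:cov}. For Part 2 we show that this case occurs only when the posterior concentrates on the true jump. Write $\nu=\nu_x$, and fix $\mu\in\cM$ with nonnegative entries and support $S$.

\emph{Step 1: $\rho\to\infty$.} Combine \eqref{tails} with \eqref{concQ}, taking $m$ to be a small multiple of $\e$. This shows that $Q/q$ has uniformly exponential tails under $\nu$, so $\E_\nu Q^2\le Cb^2$. By \eqref{tails},
\begin{equation}\label{KLlarge}
\KL(\nu\|\P_0)\ge\E_\nu(\xi\wedge x)\ge x-1/\lambda_x\to\infty.
\end{equation}
On the other hand, $\KL(\nu\|\P_0)\le\E_\nu Q/2\le Cb$ by (F4). Hence $\rho\to\infty$ and $q\to\infty$. It follows that $q_x\le\E_\nu Q/\lambda_x\le C\rho^2$, and by Lemma \ref{lem:post} that $\E_\nu K^2\le C$.

\emph{Step 2: $\bar\pi\coloneqq q_x/(s\rho^2)\to1$.} Suppose that $\bar\pi\le1-2\eta$ along a subsequence, with $0<\eta<1/4$. This excludes the one-sided problem with $s=p$, where $Q=s\rho^2$. So the functions $\Delta_j=\xi-\inf_{y_j}\xi$ and $\Delta=\max_j\Delta_j$ are finite, and $1-e^{-\Delta_j}\le\pi_j$.

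Apply the second inequality of (F4) with $f=f_x$ and $f^{(j)}=(Le^{-\Delta_j})\wedge e^x$. Since $h+e^{-h}-1$ is increasing and at most $(1-e^{-h})^2(1+h)$ for $h\ge0$,
\[
\KL(\nu\|\P_0)\le\E_\nu\sum_j(\Delta_j+e^{-\Delta_j}-1)\le\E_\nu[K(1+\Delta)].
\]
We will show that $\E_\nu\Delta^2\le C$, which contradicts \eqref{KLlarge}.

Since $s\bar\pi\le C$, we can split $S$ into at most $C$ sets $A$ with $|A|\bar\pi\le1-2\eta$. Fix such a set and $m\in[1,\rho^2/2]$. We couple $Y\sim\cN(\mu,I_p)$ and $Y'\sim\cN(\mu-(m/\rho)\mathbf 1_A,I_p)$ so that they agree off $A$ and
\[
\ell(Y_j')-\inf\ell\le e^{-m}\big(\ell(Y_j)-\inf\ell\big),\qquad j\in A.
\]
In the one-sided problem a translation does this. In the two-sided problem, couple $|Y_j|$ and $|Y_j'|$ by their quantiles. A fixed quantile $y(v)$ of $|Z+\rho-v|$ satisfies $y'=-\tanh((\rho-v)y)$. So for $0\le v\le\rho/2$,
\[
\frac d{dv}(\cosh\rho y-1)\le-\rho\sinh(\rho y)\tanh(\rho y/2)=-\rho(\cosh\rho y-1),
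\]
which gives the required inequality at $v=m/\rho$.

Since $L$ is affine and nondecreasing in each $\ell(y_j)$, we have $L(Y')\le(e^{-\Delta_j(Y)}+e^{-m})L(Y)$ for every $j\in A$. By Lemma \ref{lem:tan},
\begin{align*}
\nu_x^\mu\Big(\max_{j\in A}\Delta_j\ge m\Big)&\le\nu(\xi>x+\eta m)+G(x)^{-1}\,\P\big(\xi(Y')\le x+\eta m-m+\log2\big)\\
&\le e^{-\eta m/3}+2\exp\{\lambda_xm(\eta-1+|A|\bar\pi)\}\le Ce^{-cm}.
\end{align*}
An index with $\Delta_j\ge1$ belongs to the support with posterior probability at least $1/2$. Thus
\[
\nu(\Delta\ge m)\le2\nu_x^\mu\Big(\max_{j\in S}\Delta_j\ge m\Big)\le Ce^{-cm}\qquad\text{for }1\le m\le\rho^2/2.
\]
In particular, the median of $\Delta$ is bounded.

Lowering $\ell(y_j)$ raises every $\pi_i$ with $i\ne j$, by a total of at most one, as the proof of Lemma \ref{lem:post} shows. Hence $\|\nabla\Delta_j\|_1\le2\rho$, and $\Delta$ is $2\rho$-Lipschitz. By (F5) applied to $\nu_x^\mu$, we get $\nu(\Delta\ge m)\le e^{-cm^2/\rho^2}\le e^{-cm/2}$ for $m\ge\rho^2/2$. So $\E_\nu\Delta^2\le C$, as claimed.

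\emph{Step 3: proof of Part 2.} Step 2 at level $x_0$ gives $q\sim s\rho^2$. Since $\tr H=s\rho^2-Q\ge0$, Step 2 at level $x-R$ gives
\[
\E_0\big[|Q-q|+\tr H;\ \xi>x-R\big]=o(qe^{-x}G(x)).
\]
Under $\nu_x^\mu$, the variable $\langle Y,\mu\rangle$ has mean $s\rho^2-\lambda_xq_x=(\gamma+o(1))q$ by Lemma \ref{lem:tan}. Its variance is at most $s\rho^2=o(q^2)$ by (F5). As $\langle y,g\rangle$ is the posterior mean of $\langle y,\mu\rangle$, Jensen's inequality gives $\E_\nu|\langle Y,g\rangle-\gamma q|=o(q)$. Finally, $d\P_0\le e^{R-x}G(x)\,d\nu$ on $\{\xi\ge x-R\}$. These bounds prove Part 2. \qed

\subsection{Proofs of the corollaries}\label{app:cor}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
Fix $\mu\in\cM$ and let $\tilde\xi(y)=\langle\mu,y\rangle-\cE/2-\log|\cM|$, so that $\tilde\xi\le\xi$. For $x\ge0$ let $\tilde G(x)=\E(1\wedge e^{x-\tilde\xi(\mu+Z)})$, and let $\tilde\nu$ be the corresponding tilt of $\cN(\mu,I_p)$. Write $Y=V\mu+Z^\perp$ with $Z^\perp$ orthogonal to $\mu$. The tilt does not change the law of $Z^\perp$, and its weight equals $1$ when $V\le1/2$. So the event $\{V\ge1/3,\ \|Z^\perp\|_\infty\le\rho/42\}$ fails with $\tilde\nu$-probability at most
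\[
\bar\Phi(2\sqrt\cE/3)/\bar\Phi(\sqrt\cE/2)+2p\bar\Phi(\rho/42)\le e^{-c\rho^2}.
\]
On that event, $\langle\mu'-\mu,Y\rangle\le-\|\mu'-\mu\|^2/7$ for all $\mu'\in\cM$. Hence $e^{\xi-\tilde\xi}\le(1+2e^{-\rho^2/7})^p\le1+e^{-c\rho^2}$ there. It follows that $G\sim\tilde G$ uniformly in $x\ge0$.

As $e^{\tilde\xi-\xi}$ is the posterior mass of $\mu$, we also get $\lambda(\cE-q_{x_0})\le\E_{\nu_{x_0}}(\cE-Q)\le C\cE e^{-c\rho^2}$. So $q\sim\cE$ if $\lambda\ge\rho^{-2}$. If $\lambda<\rho^{-2}$, then $\lambda\log(2s)\to0$, and $r\sim r(N_0)$ on $[cN_0,CsN_0]$ as in Case 1. Either way, \eqref{gammaform} gives $\cR\sim\gamma\,\Gamma(\gamma)^{-1}r(\cE\log(n/\cE))$.

Let $\mi=\phi/\bar\Phi$ and $v=(x+\log|\cM|)/\sqrt\cE-\sqrt\cE/2$. Direct integration gives $\tilde G=\Phi(v)+\tilde G'$ and $\tilde G'/\Phi(v)=\mi(-v)/\mi(v+\sqrt\cE)$. Put $\tilde\gamma=1\wedge(1+v/\sqrt\cE)$. Since $\mi(v)=v_++O(1)$, we obtain $\tilde G\sim\Phi(v)/\tilde\gamma$ and $(\log\tilde G)'=1-\tilde\gamma+o(1)$. A change of $O(\log 2s)$ in $x$ changes $\tilde\gamma$ by $o(1)$. Since $\log G$ is concave and $G\sim\tilde G$, it follows that $\gamma=\tilde\gamma+o(1)$ at $e^x=\cE\log(n/\cE)$. This proves the corollary.
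\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
Let $x=\log\log n$ and $G=G(x)$. Since $c\le N^*/\log n\le Cq$ and $0<(\log G)'<1$, we have $\log\cR=\log G+O(\log 2q)$. We first show that
\begin{equation}\label{chernoff}
G\le\inf_{0\le\vartheta\le1}e^{(1-\vartheta)x}\E_0L^\vartheta\le eG\log(e/G).
\end{equation}
The left inequality is immediate. By Lemma \ref{lem:tan}, $V=Ge^{\lambda_x(\xi-x)}$ satisfies $\P_1(V\le v)\le v$. So $\E_1V^{-h}\le1/(1-h)$ for $0\le h<1$. Taking $1-h=1/\log(e/G)$ and $\vartheta=1-h\lambda_x$ gives the right inequality. By Jensen's inequality $G\ge2\bar\Phi(\sqrt s\rho/2)$, so $\log(e/G)\le C(1+s\rho^2)$.

Now fix $\vartheta\in(0,1]$ and $z>0$. Tilt each coordinate of $\P_0$ by $(1+z\ell)^\vartheta$. Given $y$, select each $j$ independently with probability $z\ell(y_j)/(1+z\ell(y_j))$, and let $\Pi(y)$ be the probability that exactly $s$ are selected. By \eqref{L},
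\[
\E_0L^\vartheta=\binom ps^{-\vartheta}z^{-\vartheta s}\big\{\E(1+z\ell(Z))^\vartheta\big\}^p\;\E_{\rm tilt}\Pi^\vartheta.
\]
The last factor is at most one. If $s<p$, the product of the other factors has a minimizer in $z$, at which the unconditional selection probability is $s/p$. There $\E_{\rm tilt}\Pi^\vartheta\ge\E_{\rm tilt}\Pi=\P(\mathrm{Bin}(p,s/p)=s)\ge c/\sqrt s$. If $s=p$, the last factor tends to one as $z\to\infty$. The case $\vartheta=0$ is trivial, and \eqref{chernoff} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:XG}]
We claim that
\begin{equation}\label{twodiv}
\E_1\xi\le p^{\alpha+o(1)}+\log(p+1),\qquad \E_0\sqrt L\le\sqrt{p+1}\,\exp(-p^{\alpha+o(1)}).
\end{equation}
If $\rho^2=p^\omega$ with $\omega>0$, this follows from $\E_1\xi\le s\rho^2/2$ and $\E_0\sqrt L\le|\cM|^{1/2}e^{-s\rho^2/8}$.

Otherwise let $V_j=(s/p)(\ell(y_j)-1)$ and $V=V_1$. Then $\prod_j(1+V_j)\ge\P(\mathrm{Bin}(p,s/p)=s)\,L\ge L/(p+1)$, and $1+V_j$ is the marginal likelihood ratio of $y_j$ under $\P_1$. Since $\E_0V=0$,
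\begin{align*}
\E_1\xi&\le\log(p+1)+Cp\,\E_0\big[(V^2\wedge|V|)\log(e+|V|)\big],\\
\E_0\sqrt L&\le\sqrt{p+1}\,\exp\{-cp\,\E_0(V^2\wedge|V|)\}.
\end{align*}
For $\rho\le1$, both expectations on the right are of order $(s/p)^2\rho^{2d}$. For $\rho^2=2\omega\log p$, substitute $y_1=v\sqrt{2\log p}$. By Laplace's method both are $p^{h+o(1)}$, where
\[
h=\max_{v\ge0}\{-v^2+\min(A(v),2A(v))\},\qquad A(v)=(2v\sqrt\omega-\omega)_+-\beta.
\]
In the three ranges of $\omega$, the maximum is attained at $v=2\sqrt\omega$, $(\beta+\omega)/(2\sqrt\omega)$ and $\sqrt\omega$ respectively, and it equals $\alpha-1$. This proves \eqref{twodiv}.

Under \eqref{cal}, $\log N^*=p^{a+o(1)}$. If $\alpha<a$, then $1-r(N^*)\le\P_1(\xi>\log N^*)\le(\E_1\xi+1)/\log N^*\to0$. If $\alpha>a$, use
\[
\tfrac12e^{-\E_1\xi}\le\tfrac12(\E_0\sqrt L)^2\le r(1)\le r(N^*)\le\sqrt{N^*}\,\E_0\sqrt L,
\]
whose first two steps are the Jensen and Cauchy--Schwarz inequalities. Finally, $\alpha$ is strictly decreasing in $\beta$. Substituting \eqref{boundary} shows that $\alpha=a$ when $\rho=\rho^*(a,\beta_1)$ and $\beta=\beta_1$.
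\end{proof}

\section{Technical Lemmas}\label{app:lemmas}

We use the following published facts. Here $P_u$ is the semigroup of $U$, and norms of functions are taken under $\P_0$.
\begin{itemize}
\item[(F1)] Marginals of log-concave functions are log-concave \citep{Pre}.
\item[(F2)] For convex $f$, the map $x\mapsto\Phi^{-1}(\P(f(Z)\le x))$ is concave \citep{Ehr}.
\item[(F3)] $\|P_uf\|_2\le\|f\|_{1+e^{-2u}}$ \citep{Nel}. Also, by the Hermite expansion, $e^u\cov_0(f(U_0),f(U_u))$ is nonnegative and nonincreasing in $u\ge0$.
\item[(F4)] If $d\nu\propto f\,d\P_0$ with $\log f$ Lipschitz, then $\KL(\nu\|\P_0)\le\frac12\E_\nu\|\nabla\log f\|^2$. If $f^{(j)}>0$ does not depend on $y_j$, then $\KL(\nu\|\P_0)\le\sum_j\E_\nu[\log(f/f^{(j)})+f^{(j)}/f-1]$. These are the Gaussian and the modified logarithmic Sobolev inequalities \citep[Chapters 5 and 6]{BLM}.
\item[(F5)] Under a law with a log-concave density with respect to $\cN(\mu,I_p)$, a $1$-Lipschitz function has variance at most $1$, and exceeds its median by $h\ge0$ with probability at most $e^{-h^2/2}$. Indeed, such a law is a $1$-Lipschitz image of $\cN(0,I_p)$ \citep{Caf}.
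\item[(F6)] For $\gamma>0$, the reciprocal of $\int_0^\infty e^{\sqrt2B(v)-\gamma v}dv$ has the Gamma$(\gamma,1)$ law \citep{Duf}.
\end{itemize}

\begin{lemma}\label{lem:red}
For any probability weights $w_t$, we have $\cR\ge\E_0[1\wedge\sum_tw_tL(Y_t)]$. If a test accepts on $A=\{\Psi(L(Y_1),\dots,L(Y_{n-1}))\le1\}$, with $\Psi$ convex and coordinatewise nondecreasing, then its largest Type II error at location $t$ is attained at every $\mu\in\cM$ and equals $\E_0[L(Y_t);A]$.
\end{lemma}

\begin{proof}
The contrasts do not depend on the row averages of $\theta$. If these vanish and $\theta$ has jump $\mu$ at $t$, the likelihood ratio against $\theta=0$ is $\exp(\langle\mu,Y_t\rangle-\|\mu\|^2/2)$. Averaging and applying the Neyman--Pearson lemma gives the first claim.

Under this $\theta$, the mean of $Y_{t'}$ is $e^{-|u_t-u_{t'}|}\mu$. In the one-sided problem, the probability of $A$ is nonincreasing in each $\mu_j$. In the two-sided problem, it is even in each $\mu_j$ and log-concave by (F1), so it is nonincreasing in each $|\mu_j|$. By symmetry it is constant on $\cM$, and so it equals its average over $\cM$.
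\end{proof}

\begin{lemma}\label{lem:kappa}
For $0<\lambda\le2/3$, we have $\kappa_\lambda(\delta)\asymp\delta\wedge1$. The ratio $\kappa_\lambda(\delta)/(\delta\wedge1)$ and the law of $\Xi_{\lambda,\delta}=\kappa_\lambda(\delta)S_\lambda(\delta)$ extend continuously to $(\lambda,\delta)\in(0,2/3]\times[0,\infty]$, with
\[
c_\lambda\coloneqq\lim_{\delta\to0}\frac{\kappa_\lambda(\delta)}\delta=\Big(\frac{\gamma}{\Gamma(\gamma)}\Big)^{1/\lambda},\qquad \Xi_{\lambda,0}=c_\lambda\int_\R e^{B_\lambda},\qquad \Xi_{\lambda,\infty}=\kappa_\lambda(\infty)=1.
\]
Throughout, $\E\Xi_{\lambda,\delta}^{-\lambda}=1$ and $\E\Xi_{\lambda,\delta}^{-1}\le C$.
\end{lemma}

\begin{proof}
Let $A=(\delta\wedge1)S_\lambda(\delta)$. Then
\[
\inf_{0\le v\le1}\sqrt2B(v)-1\le\log A\le C+\sup_v\{\sqrt2B(v)-|v|/6\}.
\]
By Jensen's inequality, $c\le e^{-\E\log A}\le(\E A^{-\lambda})^{1/\lambda}\le\E A^{-1}\le C$. Almost surely, $A$ extends continuously in $(\lambda,\delta)$, with the value $\int e^{B_\lambda}$ at $\delta=0$ and $1$ at $\delta=\infty$. Dominated convergence gives the continuity claims.

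By (F6), at $\delta=0$ we have $A^{-1}=V_1V_2/(V_1+V_2)$, with $V_1,V_2$ independent Gamma$(\gamma,1)$ variables. Their sum is Gamma$(2\gamma,1)$ and is independent of the Beta$(\gamma,\gamma)$ variable $V_1/(V_1+V_2)$. Since $\gamma+\lambda=1$,
\[
\E A^{-\lambda}=\frac{\Gamma(1+\gamma)}{\Gamma(2\gamma)}\cdot\frac{\Gamma(2\gamma)}{\Gamma(\gamma)^2}=\frac\gamma{\Gamma(\gamma)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:grid}
Let $n$ be large enough that $\lambda\le2/3$.
\begin{enumerate}
\item $N^*\asymp\sum_t(\delta_t\wedge1)\asymp q\log(1+n/q)$, so $cN_0\le N^*\le CkN_0$. At most $CN^*$ indices have $\delta_t>1$, and the other $u_t$ lie in an interval of length at most $CN^*/q$.
\item For nonincreasing $\sigma\ge0$, any $t$ and any $V\ge0$,
\[
\sum_{t':\,q|u_{t'}-u_t|>V}(\delta_{t'}\wedge1)\,\sigma(|u_{t'}-u_t|)\le4q\int_{(V-1)_+/q}^\infty\sigma.
\]
\item Suppose that $q\to\infty$, $\delta_t\to\delta$, and $\lambda$ has a positive limit. The measure with mass $\kappa_\lambda(\delta_{t'})$ at each point $q(u_{t'}-u_t)$ converges vaguely. The limit is $c_\lambda$ times Lebesgue measure if $\delta=0$, it is $\kappa_\lambda(\delta)$ times counting measure on $\delta\mathbb Z$ if $0<\delta<\infty$, and it is the unit mass at $0$ if $\delta=\infty$.
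\end{enumerate}
The estimates for the two sums in Parts 1 and 2 hold with any number $q\ge1$ in the definition of $\delta_t$.
\end{lemma}

\begin{proof}
We have $\delta_t=\frac q{2t}+\frac q{2(n-t)}$ and $q(u_{t+1}-u_t)=\int_t^{t+1}\delta_v\,dv$. So $q(u_{t+1}-u_t)$ is within a factor $2$ of both $\delta_t$ and $\delta_{t+1}$. Part 1 follows from this and Lemma \ref{lem:kappa}.

For Part 2, attach to $u_{t'}$ the adjacent interval of length $(\delta_{t'}\wedge1)/(2q)$ on the side of $u_t$. These intervals are disjoint, and on each of them $\sigma(|\cdot-u_t|)\ge\sigma(|u_{t'}-u_t|)$.

In Part 3, if $\delta=\infty$ all other points leave every bounded set. If $\delta<\infty$, then $t\wedge(n-t)\to\infty$. Since $\delta_{t'}=(2q/n)\cosh^2u_{t'}$, we have $q(u_{t'+1}-u_{t'})\sim\delta_{t'}\sim\delta_t$ uniformly over bounded $q|u_{t'}-u_t|$. The claim follows from Lemma \ref{lem:kappa}.
\end{proof}

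\begin{lemma}\label{lem:tan}
The function $\log G$ is concave. For $\mu\in\cM$, any vector $v$ vanishing off the support of $\mu$, and all $x,h\in\R$,
\begin{gather*}
\P\big(\xi(\mu-v+Z)\le x+h\big)\le G(x)\exp\Big\{\lambda_x\Big(h+q_x\frac{\langle v,\mu\rangle}{s\rho^2}\Big)\Big\},\\
\bar F(x+h)\le e^{-x}G(x)e^{-(1-\lambda_x)h}.
\end{gather*}
In particular,
\begin{equation}\label{tails}
\nu_x(\xi\le x-h)\le e^{-\lambda_xh},\qquad\nu_x(\xi>x+h)\le e^{-(1-\lambda_x)h}.
\end{equation}
The mean of $\langle Y,\mu\rangle$ under $\nu_x^\mu$ is $s\rho^2-\lambda_xq_x$.
\end{lemma}

\begin{proof}
By (F1), $G(m,x)=\E(1\wedge e^{x-\xi(m+Z)})$ is jointly log-concave on $\R^p\times\R$. It is differentiable, and $G(\mu,x)=G(x)$. By symmetry, the restriction of $\nabla_mG(\mu,x)$ to the support of $\mu$ is a multiple of $\mu$. Averaging over $\mu\in\cM$ gives
\[
\langle\mu,\nabla_mG(\mu,x)\rangle=-\E_1[e^{x-\xi}Q;\xi>x]=-G(x)\lambda_xq_x.
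\]
The probability in the first claim is at most $G(\mu-v,x+h)$, whose logarithm lies below the tangent plane at $(\mu,x)$. The second claim follows from $e^{x+h}\bar F(x+h)\le G(x+h)\le G(x)e^{\lambda_xh}$. For \eqref{tails}, note that $G(x)\nu_x$ is dominated by both $\P_1$ and $e^x\P_0$. Finally, differentiating the Gaussian density shows that $\nabla_m\log G(\mu,x)$ is the mean of $Y-\mu$ under $\nu_x^\mu$.
\end{proof}

The next proof uses Ehrhard's inequality in the way that \cite{GMRS} did for tail bounds on log-convex functions.

\begin{lemma}\label{lem:reg}
For $x>0$, $\lambda_x\le1/\{2(1-e^{-x/2})\}$. Put $I=x-\log G(x)\ge x$. If $x\ge C$ and $h\ge0$, then $0\le\lambda_x-\lambda_{x+h}\le C(1+h)/I$.
\end{lemma}

\begin{proof}
By (F2), $z(x)=\bar\Phi^{-1}(\bar F(x))$ is concave. It is finite on $[0,\infty)$ and increases to infinity. Work at a point $x>0$ where $z'$ exists. The tangent line shows that $\xi$ stochastically dominates $x+(Z-z)/z'$ under $\P_0$. Hence $1=\E_0e^\xi\ge\exp\{x-z/z'+1/(2z'^2)\}$, and so $zz'\ge1/2$.

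Let $\mi=\phi/\bar\Phi$. The hazard rate $\hz=-(\log\bar F)'=\mi(z)z'$ is at least $zz'\ge1/2$. Thus $G(x)\ge\bar F(x)\int_0^xe^{v+(x-v)/2}dv$, which is the first claim.

Recall that $-(\log\bar\Phi)''(v)=\mi(v)(\mi(v)-v)\le1$. The tangent line therefore also gives
\begin{equation}\label{semi}
\bar F(x-h)\ge\bar\Phi(z-z'h)\ge\bar F(x)\exp(\hz h-z'^2h^2/2).
\end{equation}
Insert this in $1/\lambda_x=\int_0^\infty e^{-h}\bar F(x-h)\,dh/\bar F(x)$. With $v=(1-\hz)/z'$, we get $\lambda_x\le z'\mi(v)$. Since $\lambda_x$ is nonincreasing,
\[
0\le-\frac{d\lambda_x}{dx}=\lambda_x(\lambda_x-z'v)\le z'^2\mi(v)(\mi(v)-v)\le z'^2\le\frac{\hz^2}{z^2}.
\]
If $\hz\le2$, this is at most $4/z^2$. If $\hz>2$, use \eqref{semi} with $h=z^2/(2\hz)$ to get $1/\lambda_x\ge e^{-h}\bar F(x-h)/\bar F(x)\ge e^{z^2/8}$.

Since $\bar\Phi(z)\le e^{-I}$, we have $z^2\ge I$ for large $x$, and the same bound holds at all higher levels. So at almost every level above $x$, either the slope of $\lambda_\cdot$ is at least $-4/I$ or its value is at most $e^{-I/8}$. As $\lambda_\cdot$ is monotone and locally absolutely continuous, $\lambda_x-\lambda_{x+h}\le4h/I+e^{-I/8}$.
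\end{proof}

The following argument combines the $L^1$--$L^2$ method of \cite{Tal} with the martingale decomposition of \cite{FS}.

\begin{lemma}\label{lem:cov}
For $x\ge0$, the function $\sigma_x$ is nonincreasing with values in $[0,1]$, and $b\int_{V/b}^\infty\sigma_x\le Ce^{-c\sqrt V}$ for all $V\ge0$.
\end{lemma}

\begin{proof}
Write $f=f_x$ and $G=G(x)$. The first claim follows from (F3) and $\E_0f^2\le e^xG$. For the second, it suffices to show that $\sigma_x(u)\le Ce^{-cbu}$ for $u\le1$. Indeed, (F3) then gives $\sigma_x(u)\le C(e^{-cbu}+e^{-u-cb})$ for all $u$, and $be^{-cb-V/b}\le Ce^{-c\sqrt V}$ after decreasing $c$ on the right. We may assume $\rho\ge4$.

Count the indices with $|y_j|>\rho/2$. Under $\cN(0,I_p)$, and under $\cN(\mu,I_p)$ for $\mu\in\cM$, this count has variance at most $pe^{-\rho^2/8}$. The two means differ by at least $s/2$. Thresholding at their midpoint and using Chebyshev's inequality gives
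\[
G\le32e^xps^{-2}e^{-\rho^2/8}.
\]
Let $d_j$ be the martingale differences of $f$ as the coordinates $y_1,\dots,y_p$ are revealed. The function $\{(1-\pi_j)L\}\wedge e^x$ does not depend on $y_j$, and it is within $\pi_jf$ of $f$. By symmetry, $\|d_j\|_1\le2\E_0[\pi_jf]=2Gs/p$. Therefore $\sum_j\|d_j\|_1^2\le128e^xGe^{-\rho^2/8}$.

The semigroup commutes with conditioning on $y_1,\dots,y_j$. With $\vartheta=\tanh(u/2)$, (F3) and H\"older's inequality give
\[
e^xG\sigma_x(u)=\sum_j\|P_{u/2}d_j\|_2^2\le\Big(\sum_j\|d_j\|_2^2\Big)^{1-\vartheta}\Big(\sum_j\|d_j\|_1^2\Big)^\vartheta\le128e^xGe^{-\vartheta\rho^2/8}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:post}
At every $y$, we have $0\preceq H\preceq2\rho^2I_p$ and $\|H\|_F^2\le2\rho^4K\le Cb(Q+q)$. If $|v|\le1/b$ and $\mu$ is drawn from the posterior at $y$, then with probability at least $1/2$,
\begin{equation}\label{taylor}
\xi(y-v\mu)\le\xi(y)-vQ+C\big\{|v|\sqrt{bQ}+v^2b(Q+q)\big\}.
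\end{equation}
\end{lemma}

\begin{proof}
The posterior law of the support $S$ is proportional to $\prod_{j\in S}\ell(y_j)$. Given $S$, the signs are independent with means $\tau_j$, where $\tau_j=1$ in the one-sided problem and $\tau_j=\tanh(\rho y_j)$ in the two-sided problem. So $g_j=\rho\pi_j\tau_j$.

Let $c_{ij}$ be the covariance of $\mathbf 1\{i\in S\}$ and $\mathbf 1\{j\in S\}$. Newton's inequalities for elementary symmetric polynomials give $c_{ij}\le0$ for $i\ne j$. Since $|S|$ is fixed, $\sum_{i\ne j}|c_{ij}|=c_{jj}\le\pi_j$. The derivative of $\pi_i$ with respect to $\log\ell(y_j)$ is $c_{ij}$, so $\|\nabla\log\pi_j\|_1\le2\rho$. Further, $H_{ij}=\rho^2c_{ij}\tau_i\tau_j$ for $i\ne j$, and $H_{jj}\le\rho^2\pi_j$. Hence $H\preceq2\rho^2\,\mathrm{diag}(\pi)$ and $\|H\|_F^2\le2\rho^4K$.

In the one-sided problem, $\rho^4K=\rho^2Q$. In the two-sided problem, let $A=\{j:|y_j|\le b^{-1/2}\}$. Off $A$ we have $\tau_j^2\ge c\rho^2/b$, so $\rho^4\sum_{j\notin A}\pi_j^2\le CbQ$. By \eqref{L}, $1\le\pi_i/\pi_j\le\ell(y_i)/\ell(y_j)$ whenever $|y_i|\ge|y_j|$. If $|A|\le p/2$, this gives $\sum_{j\in A}\pi_j^2\le\sum_{j\notin A}\pi_j^2$. Otherwise it gives $\pi_j\le Cs/p$ on $A$. Thus
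\[
\rho^4K\le CbQ+C\rho^4s^2/p.
\]
As $\pi_j^2$ and $\tau_j^2$ are ordered in the same way, Chebyshev's sum inequality gives $Q\ge\rho^2(s/p)^2\sum_j\tau_j^2$. Given the other coordinates, the event $\{\xi>x_0\}$ is increasing in $|y_j|$. So $\E_0[\tau_j^2\mid\xi>x_0]\ge\E_0\tau_j^2\ge c\rho^2/b$. Therefore $\rho^4s^2/p\le Cbq$, which proves the bound on $K$.

On the segment from $y$ to $y-v\mu$, each $\pi_j$ changes by a factor of at most $e^2$. Hence
\[
0\le\xi(y-v\mu)-\xi(y)+v\langle\mu,g\rangle\le e^2v^2\rho^4\sum_{j\in S}\pi_j(y).
\]
The right side has posterior mean $e^2v^2\rho^4K$. The variable $\langle\mu,g\rangle$ has posterior mean $Q$ and variance $g^\top Hg\le2bQ$. The Markov and Chebyshev inequalities give \eqref{taylor}.
\end{proof}

\begin{lemma}\label{lem:conc}
There is $C_0>1$ such that, for $m\ge0$, $\e\ge C_0/\sqrt k$ and $\e'=\e\wedge1$,
\begin{align}
\P_1\big(\xi\le x_0+m,\ |Q-q|\ge\e q\big)&\le4G(x_0)\exp\{\lambda(m-ck\e\e')\},\label{concQ}\\
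\P_0\big(|\xi-x_0|\le m,\ \dev\ge4\e\big)&\le6e^{-x_0}G(x_0)\exp\{2m-c\lambda k\e\e'\}.\label{concD}
\end{align}
\end{lemma}

\begin{proof}
Take $|v|=c_0\e'/b$ with $c_0$ small. For \eqref{concQ}, treat the two signs of $Q-q$ separately, and give $v$ that sign. When $|Q-q|\ge\e q$,
\[
Q+q\le3|Q-q|/\e',\qquad\sqrt{bQ}\le(C_0^{-1}+C_0^{-1/2})|Q-q|.
\]
For suitable $c_0$ and $C_0$, the right side of \eqref{taylor} is then at most $\xi(y)-vq-|v|\e q/2$. So the probability for this sign is at most
\[
2\,\P\big(\xi(\mu-v\mu+Z)\le x_0+m-vq-|v|\e q/2\big)\le2G(x_0)\exp\{\lambda(m-|v|\e q/2)\}.
\]
Here we used Lemma \ref{lem:tan} and $vq_{x_0}\le vq$. The latter is clear for $v>0$. The negative sign can occur only if $\e\le1$, and then $k>1$, so $q=q_{x_0}$. This proves \eqref{concQ}.

On $\{\xi\ge x_0-m\}$ we have $d\P_0\le e^{m-x_0}d\P_1$. So for \eqref{concD} it remains to bound the probabilities of the two sets
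\[
A_\pm=\{|\xi-x_0|\le m,\ |Q-q|\le\e q,\ \pm(D-\gamma q)\ge3\e q\}.
\]
Give $v$ the sign $\mp$, and let $\mathsf T(y)=y+vg(y)$. Since $\|vH\|\le1/2$, the map $\mathsf T$ is injective, and $\log\det(I_p+vH)\ge v\,\tr H-v^2\|H\|_F^2$. By a change of variables and Lemma \ref{lem:post},
\[
\P_0(\mathsf TA_\pm)\ge\E_0\big[e^{-vD-Cv^2b(Q+q)};A_\pm\big]\ge e^{-v\gamma q+2|v|\e q}\,\P_0(A_\pm),
\]
provided $c_0$ is small. By convexity, $\xi(\mathsf Ty)\ge\xi(y)+vQ\ge x_0-m+vq-|v|\e q$ on $A_\pm$. Lemma \ref{lem:tan} then gives
\[
\P_0(\mathsf TA_\pm)\le e^{-x_0}G(x_0)\,e^{m-v\gamma q+|v|\e q}.
\]
Hence $\P_0(A_\pm)\le e^{-x_0}G(x_0)\exp(m-c_0k\e\e')$, and \eqref{concD} follows.
\end{proof}

\end{document}
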